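\documentstyle[aps,twocolumn]{revtex}
\begin{document}
\title{Sound and Internal Waves of Fermi Gases in Anisotropic Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We solve the linearized hydrodynamic equations of a gas in a harmonic trap with three arbitrary frequencies. The solution covers a family of equilibrium profiles whose end points are the classical gas and the Fermi gas at $T=0$. Every mode frequency is given by the equilibrium positions of charges on a line. We assign quantum numbers to the sound modes and to the internal waves, and prove that each allowed set belongs to exactly one mode and that no mode is missed. It follows that, in any trap, each sound frequency is strictly lower in the classical limit than at $T=0$, except for the modes already known to be independent of temperature. For a cigar-shaped trap, the axial sound and internal-wave frequencies of the classical gas are the roots of a simple combination of Hermite polynomials.
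\end{abstract}

Collective oscillations have become a precision probe of ultracold Fermi gases. Near a Feshbach resonance, collisions between $^6$Li atoms are frequent enough for a trapped cloud to move as a fluid.~\cite{Kinast} Modes with several nodes can now be excited one at a time, and their frequencies followed as the temperature is varied.~\cite{Tey,Sanchez} The traps used in this work are far from spherical.

The analytical theory, however, is most complete for a spherical trap. Extending work of Griffin, Wu, and Stringari,~\cite{Griffin} Bruun and Clark~\cite{Bruun} obtained its whole spectrum at $T=0$ (see also Ref.~\cite{Amoruso}) and in the classical limit, where they found a second branch consisting of internal waves. They proposed the difference between the two spectra as a sign of Fermi degeneracy, and expected, without a calculation, that this picture would survive in an anisotropic trap. Csord\'as and Graham then solved the triaxial problem at $T=0$ by reducing it to electrostatics.~\cite{CG0} For the classical gas, they constructed the Hilbert space of polynomial modes, pointed out that the equations are separable in elliptic coordinates, and studied the spectrum numerically.~\cite{CGT} It proved to be dense, with sound and internal waves overlapping in frequency. We are not aware of explicit equations for the general mode of this spectrum, or of a rule that divides it into two branches and relates it to the spectrum at $T=0$.

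Here we supply both. We derive one set of algebraic equations for all modes of an arbitrary harmonic trap, valid in the two limits and for the polytropic profiles between them, and we classify the modes completely. The two spherical spectra of Ref.~\cite{Bruun} and the spectrum of Ref.~\cite{CG0} are special cases. The classification fixes the sign of the degeneracy shift of every sound mode, and it gives the low-lying band of a cigar-shaped trap in closed form.

Several of our tools come from other fields. Products of quadrics are the traditional form of the ellipsoidal harmonics,~\cite{WW} and their electrostatic description is due to Stieltjes.~\cite{Szego} Both were applied to trapped gases in Refs.~\cite{CG0,CGB}. Polynomial internal waves are also known for incompressible stratified fluids in ellipsoids.~\cite{Vidal} Our equations resemble those of Richardson and Gaudin.~\cite{Gaudin} They differ from those of Stieltjes in that one charge is attractive and the external field depends on the unknown frequency, so his existence and uniqueness argument does not apply directly.

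We consider two equally populated hyperfine states moving in phase, assume local equilibrium, and neglect viscosity and heat conduction. The trap potential per unit mass is $V=\sum_i\omega_i^2x_i^2/2$. A velocity field ${\bf u}$ oscillating at frequency $\omega_s=\sqrt\lambda$ obeys $\lambda{\bf u}=L{\bf u}$, where~\cite{Griffin,Bruun}
\begin{equation}\label{L}
L{\bf u}=-\frac{\gamma P_0}{\rho_0}\nabla(\nabla\cdot{\bf u})+\nabla({\bf u}\cdot\nabla V)+(\gamma-1)(\nabla\cdot{\bf u})\nabla V .
\end{equation}
Here $\gamma=5/3$, although the general argument holds for any $\gamma>1$. The equilibrium pressure and mass density satisfy $\nabla P_0=-\rho_0\nabla V$. We treat the profiles
\begin{equation}\label{profile}
\gamma P_0/\rho_0=c_0^2-bV,\qquad 0\le b\le\gamma-1,
\end{equation}
and write $a=\gamma-1-b$. The case $b=0$ is the classical gas of atoms of mass $m$, with $c_0^2=\gamma k_{\rm B}T/m$ and a Gaussian density. For $b>0$ we have $\rho_0\propto(c_0^2-bV)^{\gamma/b-1}$, and $a=0$ is the Fermi gas at $T=0$. Intermediate values describe stably stratified polytropes, with a squared buoyancy frequency proportional to $a$.

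We first reduce the problem to finite dimension, as was done for the classical gas in Ref.~\cite{CGT}. For polynomial fields, partial integration gives
\begin{eqnarray}
\int\rho_0\,{\bf v}\cdot L{\bf u}&=&\int P_0\left[(\gamma-1)\partial_iu_i\,\partial_jv_j+\partial_iu_j\,\partial_jv_i\right]\nonumber\\
&&+\int\rho_0\,v_iu_j\,\partial_i\partial_jV ,
\end{eqnarray}
with repeated indices summed. There is no boundary term, since $P_0$ vanishes at the edge of the cloud or decays as a Gaussian. Thus $L$ is symmetric in the scalar product $\int\rho_0\,{\bf u}\cdot{\bf v}$. It does not raise the degree of a polynomial, so it preserves the space of fields of degree $N-1$ that are orthogonal to all fields of lower degree. Polynomials are dense for the weight $\rho_0$. Diagonalizing $L$ in these spaces for $N=1,2,\ldots$ therefore gives a complete set of modes.

A field in such a space is uniquely determined by its leading homogeneous part. On that part $L$ acts as the operator $L_0$ obtained by setting $c_0=0$, and from now on ${\bf u}$ denotes the leading part. Introducing $\chi=\nabla\cdot{\bf u}$ and $\psi={\bf u}\cdot\nabla V+bV\chi$, which have degrees $N-2$ and $N$, we find
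\begin{equation}\label{u}
\lambda{\bf u}=L_0{\bf u}=\nabla\psi+a\chi\nabla V .
\end{equation}
The scalar product of this equation with $\nabla V$, and its divergence, are
\begin{eqnarray}
(\lambda-D)\psi&=&U\chi,\label{first}\\
\lambda\chi&=&\nabla^2\psi+a(D+\nabla^2V)\chi,\label{second}
\end{eqnarray}
where $D=\nabla V\cdot\nabla$ and $U=a|\nabla V|^2+b\lambda V$. Conversely, if $\psi$ and $\chi$ solve these equations with $\lambda\ne0$, the field defined by Eq.~(\ref{u}) reproduces $\psi$ and $\chi$ and is an eigenvector of $L_0$.

To treat all traps at once, let $\epsilon_1>\ldots>\epsilon_J$ be the distinct values among the $\omega_i^2$, and put $e_j=1/\epsilon_j$. Let $d_j$ be the number of axes belonging to $\epsilon_j$, and $r_j^2$ the sum of the squares of their coordinates. Triaxial, axially symmetric, and spherical traps have $J=3$, 2, and 1. Let $Y=\prod_jY_j$, where $Y_j$ is taken from a fixed basis of homogeneous harmonic polynomials in the $j$th group of coordinates and has degree $\nu_j$. In a triaxial trap, $Y=x_1^{\nu_1}x_2^{\nu_2}x_3^{\nu_3}$ with $\nu_j=0,1$. We define $\alpha_j=\nu_j+d_j/2$ and $\lambda_0=\sum_j\nu_j\epsilon_j$, and look for solutions
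\begin{equation}\label{ansatz}
\psi=Y\prod_{k=1}^nS_k,\qquad S_k=\sum_j\frac{p(\epsilon_j)\,r_j^2}{\epsilon_j-\theta_k},
\end{equation}
with $p(x)=x(2ax+b\lambda)$. We call the numbers $w_k=1/\theta_k$ the roots, and write $\psi_k=\psi/S_k$ and $\psi_{kk'}=\psi/(S_kS_{k'})$.

Since $DY=\lambda_0Y$ and $DS_k=2\theta_kS_k+4U$, Eq.~(\ref{first}) holds with $\chi=-4\sum_k\psi_k$, provided that
\begin{equation}\label{freq}
\omega_s^2=\lambda=\lambda_0+\sum_{k=1}^n\frac{2}{w_k}.
\end{equation}
The same two relations give
\begin{equation}
D\chi=-4\sum_k(\lambda-2\theta_k)\psi_k-16U\sum_{k\ne k'}\psi_{kk'},
\end{equation}
where the last sum runs over ordered pairs. Next, we have $\nabla^2(Yr_j^2)=4\alpha_jY$ and, by partial fractions,
\begin{equation}
\nabla S_k\cdot\nabla S_{k'}=16aU+4\,\frac{p(\theta_k)S_k-p(\theta_{k'})S_{k'}}{\theta_k-\theta_{k'}} .
\end{equation}
Hence
\begin{eqnarray}
\nabla^2\psi&=&4\sum_k\psi_k\left[\sum_j\frac{\alpha_jp(\epsilon_j)}{\epsilon_j-\theta_k}+\sum_{k'\ne k}\frac{2p(\theta_{k'})}{\theta_{k'}-\theta_k}\right]\nonumber\\
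&&+16aU\sum_{k\ne k'}\psi_{kk'} .
\end{eqnarray}
The terms in $\psi_{kk'}$ cancel in Eq.~(\ref{second}). We simplify the others using Eq.~(\ref{freq}), the sum $2\sum_j\alpha_j\epsilon_j=2\lambda_0+\nabla^2V$, and the identity
\[
\frac{p(x)}{x-\theta_k}=2ax+\frac{2a+b\lambda w_k}{w_k-1/x}.
\]
Equation~(\ref{second}) becomes $\sum_k(2a+b\lambda w_k)F_k\psi_k=0$, with $F_k$ as defined below. It is therefore satisfied if, for every $k$,
\begin{eqnarray}
F_k&\equiv&\sum_j\frac{\alpha_j}{w_k-e_j}+\sum_{k'\ne k}\frac{2}{w_k-w_{k'}}-\frac1{w_k}+G(w_k)=0,\nonumber\\
G(w)&=&\frac{\gamma\lambda}{2a+b\lambda w}.\label{roots}
\end{eqnarray}

Equations~(\ref{freq}) and (\ref{roots}) determine the spectrum. They describe mutually repelling charges on a line, with fixed repulsive charges at the $e_j$ and an attractive charge at the origin. In the classical gas, $G=5\lambda/4$ is a uniform field. For $b>0$, it is the field of a further repulsive charge at $w_*=-2a/(b\lambda)$; we set $w_*=-\infty$ when $b=0$. At $T=0$, this charge merges with the attractive one, $G-1/w=3/(2w)$, and we recover the equations of Ref.~\cite{CG0}.

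We label a solution by $Y$ and by nonnegative integers $n_0,\ldots,n_{J-1}$ with sum $n$. For $j\ge1$, $n_j$ is the number of roots in $(e_j,e_{j+1})$, and $n_0$ is the number below $e_1$. We also put $\ell=\sum_j\nu_j+2(n-n_0)$, so that $N=\ell+2n_0$. In a spherical trap, $\ell$ is the angular momentum and $n_0$ the radial quantum number. Our main result is the following.

{\em For each label with $N\ge1$, Eqs.~(\ref{freq}) and (\ref{roots}) have exactly one solution whose $n_0$ lowest roots all lie in $(0,e_1)$. This is a sound mode. If $a>0$, $n_0\ge1$, and $\ell\ge1$, they also have exactly one solution with $\lambda>0$ whose $n_0$ lowest roots all lie in $(w_*,0)$. This is an internal wave. These modes are linearly independent and, together with the zero-frequency flows, form a complete set.}

We prove existence first; uniqueness and completeness will follow by counting. The case $n=0$ is immediate, so let $n\ge1$, and assume for now that $a>0$. Replace the term $-1/w_k$ in $F_k$ by $-\tau/w_k$, with $0\le\tau\le1$. We shall repeatedly sum over a group of $K$ roots. The interactions within the group cancel in $\sum F_k$, and they contribute $K(K-1)$ to $\sum(w_k-x)F_k$ for any $x$.

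Consider $\tau=0$. Fix $\lambda>0$, order the roots, and let the lowest $n_0$ range over all of $(w_*,e_1)$. On this convex set $F_k=\partial\Phi/\partial w_k$, where
\begin{eqnarray}
\Phi&=&\sum_{k,j}\alpha_j\ln|w_k-e_j|+2\sum_{k<k'}\ln|w_k-w_{k'}|\nonumber\\
&&+\sum_k\int^{w_k}G(w)\,dw .
\end{eqnarray}
The matrix $M_{kk'}=-\partial F_k/\partial w_{k'}$ is positive definite. Also, $\Phi\to-\infty$ at the boundary of the set, including $w_1\to-\infty$ when $b=0$. There is thus a single equilibrium $w_k(\lambda)$, smooth in $\lambda$. A symmetric positive definite matrix with nonpositive off-diagonal elements, such as $M$, has an inverse with nonnegative elements.~\cite{Berman} Since $\partial G/\partial\lambda>0$, every $w_k(\lambda)$ is strictly increasing.

As $\lambda\to0$, the lowest $n_0$ roots tend to $-\infty$. Otherwise, sum $F_k$ over those among them that have finite limits. The contributions of $G$ and of the escaping roots vanish, and what remains is strictly negative. For large $\lambda$, on the other hand, all roots are positive. Otherwise $w_1\le0$ for all $\lambda$, and we sum $F_k$ over the roots having the same limit as $w_1$. Here $G(w_1)\ge\gamma\lambda/(2a)$ diverges, the other $G$ terms are positive, and the rest is bounded.

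The lowest $n_0$ roots therefore cross the origin one at a time, cutting the axis $\lambda>0$ into $n_0+1$ intervals. On each interval, the function
\[
\varphi(\lambda)=\lambda-\lambda_0-\sum_k2/w_k(\lambda)
\]
has $\varphi'\ge1$ and tends to $+\infty$ at the right end. It tends to $-\infty$ at the left end of every interval but the first, and $\varphi(0^+)<0$ if $\ell\ge1$. So each interval contains exactly one zero of $\varphi$, except the first when $\ell=0$. The last interval supplies the sound arrangement, and the first supplies the internal one. In both cases the Jacobian of the $n+1$ equations, $\det(-M)\,\varphi'$, is nonzero.

Now let $\Omega$ be the open set of points $(w_1,\ldots,w_n,\lambda)$ with $\lambda>0$ and one of these two arrangements. We show that the solutions for $0\le\tau\le1$ stay in a compact subset of $\Omega$. Take a sequence of solutions along which all variables have finite or infinite limits.

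For a sound mode, Eq.~(\ref{freq}) gives $\lambda w_k\ge2$, and hence
\begin{equation}\label{key}
G(w_k)-\frac1{w_k}\ge\frac{1}{(\gamma-1)w_k},
\end{equation}
with equality only if $\lambda w_k=2$. No root can tend to zero, because the sum of $F_k$ over the roots that did would diverge. Thus $\lambda$ is bounded, and $\lambda>2\epsilon_J$.

For an internal wave, Eq.~(\ref{freq}) gives
\begin{equation}\label{Lambda}
\lambda+\sum_{w_k<0}\frac2{|w_k|}\le\Lambda\equiv\lambda_0+2\sum_{j\ge1}n_j\epsilon_j .
\end{equation}
Again $\lambda$ is bounded and no root tends to zero. Suppose that $\lambda\to0$. Since $\ell\ge1$, Eq.~(\ref{freq}) requires that a number $K\ge1$ of the negative roots have finite limits. Summing $w_kF_k$ over them gives, in the limit,
\begin{equation}\label{escape}
\sum_k\left[\sum_j\frac{\alpha_j|w_k|}{|w_k|+e_j}+\sum_{w_{k'}>0}\frac{2|w_k|}{|w_k|+w_{k'}}\right]=K(1+\tau-K).
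\end{equation}
For $K\ge2$, the right side is not positive, which is impossible. For $K=1$, call the remaining negative root $w$, and put $s_j=|w|/e_j$ and $t_{k'}=|w|/w_{k'}$. Equation~(\ref{freq}) becomes $\sum_j\nu_js_j+2\sum_{k'}t_{k'}=2$. It follows that $t_{k'}\le1$ and $\nu_js_j\le2$, so that
\[
\frac{2t_{k'}}{1+t_{k'}}\ge t_{k'},\qquad\frac{\alpha_js_j}{1+s_j}\ge\frac{\nu_js_j}{2}.
\]
Equality in the second relation requires $\nu_j=d_j=1$ and $s_j=2$. This can hold for at most one $j$, and so not for all $j$ in three dimensions. The left side of Eq.~(\ref{escape}) then exceeds 1, while the right side is $\tau\le1$. Hence $\lambda$ has a positive limit. If $b>0$, the roots are now bounded below by $w_*$. If $b=0$, none can escape to $-\infty$, since the sum of $F_k$ over $K$ escaping roots would tend to $K\gamma\lambda/(2a)>0$.

It remains to exclude collisions, for either arrangement. Suppose that exactly $K$ roots tend to a given point. Let $x$ be that point, or the moving position $w_*$ if $w_*$ tends to it. The sum of $(w_k-x)F_k$ over the group tends to $K(K-1+Z)$. Here $Z=\alpha_j$ at $e_j$, $Z=\gamma/b$ at $w_*$, and $Z=0$ elsewhere. The sum vanishes only if $K=1$ and $Z=0$, which proves compactness.

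The Brouwer degree of a continuous family of maps is constant when their zeros stay in a compact subset of the domain, and a nonzero degree implies a zero.~\cite{Deimling} We found degree $\pm1$ on $\Omega$ at $\tau=0$. Consequently, each label has at least one solution at $\tau=1$. For $a=0$ no deformation is needed: $F_k$ is independent of $\lambda$, and is the gradient of a strictly concave function of the form $\Phi$ with a repulsive charge at the origin.

We next show that different solutions give independent modes. Every polynomial has a unique expansion in the $Y$'s with coefficients that are polynomials in the $r_j^2$. It is therefore enough to compare solutions with the same $Y$, $n$, and $\lambda$. Put $y(w)=\prod_k(w-w_k)$ and
\[
A(w)=\sum_j\frac{\alpha_j}{w-e_j}-\frac1w+G(w).
\]
Equation~(\ref{roots}) says that $y''+Ay'$ vanishes at each root. Thus
\begin{equation}\label{ode}
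y''+Ay'=qy,
\end{equation}
where $q$ is rational and has at most simple poles, located at $0$, $w_*$, and the $e_j$. By Eq.~(\ref{freq}), $-y'(0)/y(0)=c\equiv(\lambda-\lambda_0)/2$. For $a>0$, we expand $A=-1/w+A_0+O(w)$ and obtain
\[
q=c/w+c^2-A_0c+O(w).
\]
For $a=0$, we have $q=-c/[(\gamma-1)w]+O(1)$. The terms displayed are the same for all the solutions being compared. So is the leading term of $q$ at infinity, which is of order $w^{-1}$ for $b=0$ and $w^{-2}$ for $b>0$. Any two of the functions $q$ consequently differ by
\[
R(w)W(w),\qquad W=\frac{w}{(2a+b\lambda w)\prod_j(w-e_j)},
\]
where $R$ is a polynomial of degree at most $J-3$.

Two different monic polynomials cannot solve Eq.~(\ref{ode}) with the same $q$, since their Wronskian would diverge as $|w-e_1|^{-\alpha_1}$. For $J\le2$ we have $R=0$, so there is only one $y$. For $J=3$, $R$ is a constant. The different $y$'s are then eigenfunctions, with different eigenvalues, of one operator $W^{-1}(\partial_w^2+A\partial_w-q)$, and are linearly independent. In the polynomial $\psi/Y$, substitute for $(2a\epsilon_j+b\lambda)r_j^2$ the residue at $e_j$ of $(w-\xi_1)(w-\xi_2)/\prod_j(w-e_j)$. By Eq.~(\ref{ansatz}), the result is a nonzero multiple of $y(\xi_1)y(\xi_2)$. Fixing $\xi_2$ away from all the roots shows that the $\psi$'s are independent. Since $\psi$ is linear in ${\bf u}$, so are the modes.

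We can now count. The homogeneous polynomials of degree $N$ form a space of dimension $g_N=(N+1)(N+2)/2$, with basis $Y\prod_jr_j^{2n_{j-1}}$. There are thus $g_N$ sound labels of degree $N$. Lowering $n_0$ by one shows that for $a>0$ there are $g_{N-2}-\delta_N$ internal labels, where $\delta_N=1$ for even $N$ removes the label $\ell=0$, and $\delta_N=0$ for odd $N$. On the other hand, the range of $L_0$ consists of fields $\nabla\psi+a\chi\nabla V$. For $N=2n$, the pair $\psi=V^n$, $a\chi=-nV^{n-1}$ gives the zero field. Hence
\begin{equation}
{\rm rank}\,L_0\le g_N+g_{N-2}-\delta_N
\end{equation}
for $a>0$, and ${\rm rank}\,L_0\le g_N$ for $a=0$. In both cases the bound equals the number of labels. Each label has at least one solution, and all solutions give independent eigenvectors with $\lambda>0$. Each label therefore has exactly one solution, and all remaining eigenvalues of the diagonalizable operator $L_0$ are zero. This completes the proof.

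For the classical gas, the full mode functions are also explicit. The operator $\exp[-(k_{\rm B}T/2m)\sum_i\omega_i^{-2}\partial_i^2]$ turns monomials into the Hermite polynomials orthogonal with respect to $\rho_0$. Applied to Eq.~(\ref{u}) it gives the velocity, and applied to $\psi$ it gives $\delta\rho/\rho_0$ up to a constant.

Some special cases provide checks. In a spherical trap of unit frequency, $\psi\propto Yr^{2n}$ and $\chi\propto Yr^{2n-2}$. For $n\ge1$, Eqs.~(\ref{first}) and (\ref{second}) give
\begin{equation}
\lambda^2-[N+a(N+1)+bn(N+\ell+1)]\lambda+a\ell(\ell+1)=0 .
\end{equation}
Setting $a=0$ or $b=0$ reproduces the two spectra of Ref.~\cite{Bruun}. For a classical gas in any trap, the modes with $n=1$ obey
\begin{equation}
(\lambda-\lambda_0)\left[\sum_j\frac{2\alpha_j\epsilon_j}{2\epsilon_j+\lambda_0-\lambda}+\frac32\right]+\frac52\lambda_0=0 .
\end{equation}
For $Y=1$, this yields the known scaling modes.~\cite{Griffin,CGT} For each of the seven other choices of $Y$ in a triaxial trap, it is a quartic equation for three sound modes and one internal wave.

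The names given to the two branches reflect their dependence on $n_0$. For sound modes, Eq.~(\ref{freq}) gives $\omega_s^2\ge\lambda_0+2n_0\epsilon_1$. For internal waves, sum $F_k$ over the negative roots and put $s=\sum_{w_k<0}1/|w_k|$. The repulsion from the $e_j$ and from the positive roots is less than $(\ell+3/2)s$, while $G\ge\gamma\lambda/(2a)$. Thus $n_0\gamma\lambda/(2a)+s<(\ell+3/2)s$, and Eq.~(\ref{Lambda}) yields
\begin{equation}
\omega_s^2<\frac{(2\ell+1)\Lambda}{2\ell+1+2\gamma n_0/a}.
\end{equation}
In every trap, these frequencies tend to zero as $n_0$ increases with the other quantum numbers fixed. They also vanish with the buoyancy parameter $a$. Both properties are typical of internal waves.~\cite{Lighthill} The signs of the roots distinguish the two branches even where their frequencies overlap.

We turn to the effect of Fermi degeneracy. Let $w_k$ be the roots of a sound mode for $a>0$, and $w_k^0$ the roots with the same label at $T=0$. By Eq.~(\ref{key}), the $w_k$ satisfy the $T=0$ equations with additional forces $f_k\ge0$. Subtracting the two sets of equations gives $\bar M(w-w^0)=f$, where $\bar M$ is the $T=0$ matrix $M$ averaged along the segment from $w^0$ to $w$. This matrix is again positive definite with nonpositive off-diagonal elements. If $n\ge2$, or if $n=1$ and $Y\ne1$, then $\lambda w_k>2$ and all $f_k>0$. It follows that $w_k>w_k^0$ for all $k$, and in particular
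\begin{equation}\label{shift}
\omega_s({\rm classical})<\omega_s(T=0).
\end{equation}
For $n=0$, and for $n=1$ with $Y=1$, the two frequencies are equal. These are precisely the isothermal and scaling modes known to be independent of temperature.~\cite{Griffin,CGT} A triaxial trap has ten of them. Every other sound mode carries the signature of degeneracy proposed in Ref.~\cite{Bruun}, always with the same sign. This includes the modes with $n_0=0$ and $n\ge1$ not listed above, although they become surface modes, insensitive to statistics, when the trap is made spherical.

Many experiments use cigar-shaped traps, for which $e_1=\omega_\perp^{-2}$ is much smaller than $e_2=\omega_z^{-2}$. Take $b=0$ and $Y=z^\nu$ with $\nu=0,1$, so that $\alpha_1=1$ and $N=2n+\nu$. As $e_1\to0$, the charge at $e_1$ cancels the attractive charge. What remains is the $\tau=0$ problem solved above, with a single fixed charge at $e_2$. Put $x^2=5\lambda/(4\omega_z^2)$ and $X_k=x^2(1-\omega_z^2w_k)$. Equation~(\ref{roots}) becomes
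\[
\frac{\nu+1/2}{X_k}+\sum_{k'\ne k}\frac2{X_k-X_{k'}}=1 .
\]
The $X_k$ are therefore the zeros of the Laguerre polynomial $L_n^{(\nu-1/2)}$, which are the squares of the positive zeros of the Hermite polynomial $H_N$.~\cite{Szego} Equation~(\ref{freq}) now reads $\lambda/\omega_z^2=xH_N'(x)/H_N(x)$, or
\begin{equation}\label{cigar}
5H_N'(x)=4xH_N(x),\qquad\omega_s=\frac{2x}{\sqrt5}\,\omega_z .
\end{equation}
The $\tau=0$ solutions have nonzero roots and a nonzero Jacobian. By the implicit function theorem they persist for small $e_1$, with relative corrections of order $\omega_z^2/\omega_\perp^2$ at fixed $N$. The largest positive solution of Eq.~(\ref{cigar}) is the sound mode with $n_0=0$. The others, in decreasing order, are the internal waves with $n_0=1,2,\ldots$.

For $N=1$ and 2 we recover $\omega_s^2/\omega_z^2=1$ and $12/5$. For $N=3$ and 4 we obtain
\begin{equation}
\frac{\omega_s^2}{\omega_z^2}=\frac{21\pm\sqrt{321}}{10},\qquad\frac{\omega_s^2}{\omega_z^2}=\frac{16\pm2\sqrt{31}}{5}.
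\end{equation}
The sound frequencies are $1.973\,\omega_z$ and $2.330\,\omega_z$. The corresponding $T=0$ values, from $\omega_s^2=N(N+4)\omega_z^2/5$,~\cite{Hou} are $2.049\,\omega_z$ and $2.530\,\omega_z$. The shifts, about 4\% and 8\%, are well above the precision of a few parts per thousand reached with $^6$Li.~\cite{Sanchez} The internal waves lie at $0.555\,\omega_z$ and $0.986\,\omega_z$. The first is well separated from the dipole mode and is a natural candidate for detection.

These predictions require that heat and momentum diffuse across the cloud slowly compared with the oscillation. The experiments of Refs.~\cite{Tey,Sanchez} were designed for the opposite regime, in which each cross section stays isothermal and the classical frequencies are $\omega_s^2=(7N-2)\omega_z^2/5$.~\cite{Hou} A search for internal waves calls for a wider or more strongly collisional cloud. Hydrodynamics also fails in the dilute wings and at short wavelengths, and we have not calculated the resulting damping. Finally, a Fermi gas at $T\sim T_{\rm F}$ does not have the profile of Eq.~(\ref{profile}). Equation~(\ref{shift}) compares the two limits, and makes no claim about the temperatures between them.

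The results for $b=0$ do not involve the statistics of the atoms, so they apply equally to a Bose gas far above its transition. Both limits also apply to the unitary Fermi gas, which has $\gamma=5/3$, obeys $P_0\propto\rho_0^{5/3}$ at $T=0$, and becomes ideal at high temperature.

In summary, we have reduced the hydrodynamic spectrum of a classical, polytropic, or fully degenerate gas in an arbitrary harmonic trap to Eqs.~(\ref{freq}) and (\ref{roots}). We have shown that their real solutions, labeled by the numbers of roots in fixed intervals, account for every mode of nonzero frequency. Sound modes and internal waves differ only in the side of the origin on which the lowest roots lie. This classification determines which modes respond to Fermi degeneracy and in which direction, and it gives explicit internal-wave frequencies for elongated traps.

\end{document}
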